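\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathbf i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\bc}{\boldsymbol c}

\begin{document}
\title{\bf Uniform asymptotics of $b$-$6j$ symbols\\ and tetrahedra of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
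\maketitle

\begin{abstract}
We find the asymptotic expansion of the $b$-$6j$ symbols, to all orders and locally uniformly, on the whole open admissible range of real conformal weights. In this range each of the six parameters is, independently of the others, an edge length or a dihedral angle. One Airy formula connects the hyperbolic, flat and anti-de Sitter regimes, and gives the exact leading term at flat tetrahedra. Beyond the admissible range, we obtain the expansion for all hyperbolic tetrahedra with finite, ideal or hyperideal vertices, and for all Euclidean and spherical tetrahedra.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Ponzano and Regge \cite{PR}, $6j$-symbols have been expected to recover the geometry of tetrahedra in the semi-classical limit. For $\mathrm U_q\mathfrak{sl}(2)$ at roots of unity, results of this kind appear in \cite{TW,BY2}. For the modular double of $\mathrm U_q\mathfrak{sl}(2;\mathbb R)$, Teschner and Vartanov \cite{TV} related the saddle point value to the hyperbolic volume. Rigorous asymptotic formulas are due to Liu, Ming, Sun, Wu and Yang \cite{L1,L2}, who also discovered the role of anti-de Sitter tetrahedra. Later work treats hyperideal dihedral angles with complex $b$ \cite{MY} and an ideal limit of the symbol \cite{L3}. In the physics literature, Hartman \cite{H} computes semi-classical exponents for generalized hyperbolic tetrahedra, and Chandra, Liska and Post \cite{CLP} obtain spherical volumes when $b^2$ is imaginary.

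The formulas of \cite{L1,L2} require all vertices to be hyperideal, and the parameters to be six lengths or six angles. They also blow up at flat tetrahedra, where only the exponential rate was determined. This paper removes these three restrictions.

\subsection{Definition and known results}

Fix $b\in(0,1)$, put $Q=b+b^{-1}$, and let
$$S_b(z)=\exp\int_\Omega\frac{\sinh\big((\frac Q2-z)t\big)}{4t\sinh\frac{bt}2\sinh\frac t{2b}}\,dt,\qquad 0<\re z<Q,$$
where $\Omega$ is the real line indented above $0$. Label the edges $12,13,14,34,24,23$ of a tetrahedron by $1,\dots,6$, in this order; we use both labelings. Edges $k$ and $k+3$ are opposite. Given $a_1,\dots,a_6\in\mathbb C$, let $t_i$ be the sum of the $a_k$ over the edges at the vertex $i$, and put
$$q_1=a_1+a_2+a_4+a_5,\quad q_2=a_1+a_3+a_4+a_6,\quad q_3=a_2+a_3+a_5+a_6,\quad q_4=2Q.$$
The six-tuple is \emph{$b$-admissible} if $0<\re(q_j-t_i)<Q$ for all $i,j$. Its \emph{$b$-$6j$ symbol} is
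\begin{equation}\label{def}
\begin{Bmatrix}a_1&a_2&a_3\\a_4&a_5&a_6\end{Bmatrix}_b=\prod_{i,j}S_b(q_j-t_i)^{-\frac12}\int\prod_iS_b(u-t_i)\prod_jS_b(q_j-u)\,d\im u,
\end{equation}
taken along a vertical line separating the $t_i$ from the $q_j$. Throughout,
$$h=\pi b^2,\qquad a_k=\frac Q2-\frac{\theta_k}{2\pi b},$$
and $F=F(\theta_1,\dots,\theta_6)$ denotes the symbol \eqref{def}. It has tetrahedral symmetry and is even in each $\theta_k$ \cite[Section 3.1]{L2}.

The conformal weight $a_k(Q-a_k)$ is real exactly when $\theta_k$ is real or imaginary. We use the coordinates $c_k=\cos\theta_k\in(-1,\infty)$. If $c_k\leqslant1$, then $\theta_k\in[0,\pi)$ is an \emph{angle}. If $c_k\geqslant1$, then $\theta_k=\ii l_k$ with a \emph{length} $l_k\geqslant0$. For $\bc=(c_1,\dots,c_6)$ put
$$G=\begin{bmatrix}1&-c_4&-c_5&-c_6\\-c_4&1&-c_3&-c_2\\-c_5&-c_3&1&-c_1\\-c_6&-c_2&-c_1&1\end{bmatrix},\qquad D=-\det G.$$
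Let $G_{ij}$ be the cofactors of $G$, let $\Pi=G_{11}G_{22}G_{33}G_{44}$, and put $\check c_{ij}=G_{ij}/\sqrt{G_{ii}G_{jj}}$ when $G_{ii}G_{jj}>0$. Six lengths are read as the edge lengths of the dual tetrahedron, whose faces correspond to our vertices.

\begin{theorem}[\cite{L1,L2}]\label{known}
Six positive lengths are the edge lengths of a truncated hyperideal tetrahedron $\Delta$, which is hyperbolic if $D>0$, flat if $D=0$ and anti-de Sitter if $D<0$. As $b\to0$:
\begin{enumerate}[(1)]
\item If $D>0$, then $F=\frac12D^{-1/4}e^{-\Cov(\Delta)/h}(1+O(h))$, where $\Cov$ is the co-volume.
\item If $D=0$, then $h\log F\to-\widetilde\Cov$, where $\widetilde\Cov$ is the extended co-volume of \cite{LY}.
\item If $D<0$, then $F=|D|^{-1/4}e^{-\widetilde\Cov/h}\big(\cos(\Cov(\Delta)/h+\frac\pi4)+O(h)\big)$, where $\Cov$ is now the anti-de Sitter co-volume.
\end{enumerate}
For the six dihedral angles of a hyperideal hyperbolic tetrahedron, (1) holds with $\Vol$ in place of $\Cov$.
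\end{theorem}

We use the measure $d\im u$, as in \cite{MWYY}. The leading constant is then $\frac12$, as in \cite{MY}, and not the constant $1$ printed in the first version of \cite{L2}. We recompute it below. Of the asymptotic formulas in Theorem \ref{known}, our proofs use only the exponential rate in (1).

\subsection{Asymptotics in the admissible range}

Let $\sigma_i$ be the sum of the $\theta_k$ at the vertex $i$. Call this vertex \emph{hyperideal} if $\re\sigma_i<\pi$. Call it \emph{ideal}, respectively \emph{finite}, if its three parameters are the angles of a Euclidean, respectively spherical, triangle. Define
\begin{align*}
\cR&=\{\bc:\text{ all four vertices are hyperideal}\},\\
\cH&=\{\bc:\text{ each vertex is of one of the three types, } D>0,\ G_{ij}>0\text{ if }c_{ij}\leqslant1\},\\
\cA_k&=\{\bc\in\cR:\ \check c_k\leqslant-1\},\qquad k=1,2,3.
\end{align*}
The sets $\cR$ and $\cH$ are open, and $\cR$ is the interior of the set of $\bc$ that are $b$-admissible for every $b$. Proposition \ref{class} shows that
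$$\cR=(\cR\cap\cH)\sqcup\cA_1\sqcup\cA_2\sqcup\cA_3.$$
On $\cH$, away from points with an ideal vertex, consider the \emph{Schl\"afli form}
\begin{gather*}
\Sigma=-\frac12\sum_{\text{angles}}\ell_{ij}\,d\theta_{ij}+\frac12\sum_{\text{lengths}}\arccos\check c_{ij}\,dl_{ij},\\
\ell_{ij}=\log\frac{G_{ij}+\sqrt D\,\sin\theta_{ij}}{\sqrt{|G_{ii}G_{jj}|}}.
\end{gather*}
We will show that $\Sigma$ has a unique continuous primitive $V$ on $\cH$ that equals the co-volume for six lengths, and that $V$ is the volume for six angles. In the mixed case, $dV=\Sigma$ is the Schl\"afli formula for the co-volume of a deeply truncated tetrahedron (see \cite{BY1}).

On $\cA_k$ put
\begin{equation}\label{Theta}
E_k=\frac\pi2(l_k+l_{k+3}),\qquad\Theta=\frac12\int_{l_k^0}^{l_k}\operatorname{arccosh}(-\check c_k)\,dl_k,\qquad\zeta=-\Big(\frac32\Theta\Big)^{2/3}.
\end{equation}
Here the other five parameters are fixed, and $l_k^0$ is the value of $l_k$ at which $\cA_k$ is entered. By Proposition \ref{zeta}, $\zeta$ extends analytically to a neighborhood of $\cA_k$, with $\zeta/D$ analytic and positive. Finally, let
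$$\mathbf a(\zeta)=\begin{pmatrix}\mathrm a_1\\ \mathrm a_2\end{pmatrix}=\begin{pmatrix}h^{-1/6}\Ai(h^{-2/3}\zeta)\\h^{1/6}\Ai'(h^{-2/3}\zeta)\end{pmatrix}.$$

\begin{theorem}\label{main1}
There are real analytic functions $C_n,A_n,B_n$ of $\bc$ such that, as $b\to0$,
\begin{equation}\label{H}
F\sim\frac{e^{-V/h}}{2D^{1/4}}\Big(1+\sum_{n\geqslant1}C_nh^n\Big)
\end{equation}
on $\cR\cap\cH$, and
\begin{equation}\label{A}
F\sim\sqrt\pi\Big(\frac\zeta D\Big)^{\frac14}e^{-E_k/h}\bigg(\mathrm a_1\Big(1+\sum_{n\geqslant1}A_nh^n\Big)+\mathrm a_2\sum_{n\geqslant1}B_nh^n\bigg)
\end{equation}
on a neighborhood of $\cA_k$. In this neighborhood, $V=E_k+\frac23\zeta^{3/2}$ wherever $D>0$.

Dropping the terms with $n\geqslant N$ gives an error $O(h^N)e^{-V/h}$ in \eqref{H} and $O(h^N)e^{-E_k/h}\|\mathbf a(\zeta)\|$ in \eqref{A}, locally uniformly in $\bc$.
\end{theorem}

For six lengths, $E_k=\widetilde\Cov$ on $\cA_k$, and $-\Theta$ is the anti-de Sitter co-volume by the Schl\"afli formula of \cite{L2}. Thus Theorem \ref{main1} contains every case of Theorem \ref{known}. At $\zeta=0$ it sharpens case (2) as follows.

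\begin{corollary}\label{flat}
At every point of $\cA_k$ with $D=0$, and in particular for every flat tetrahedron,
$$F=\frac{(\pi/18)^{1/3}}{\Gamma(2/3)}\cdot\frac{e^{-(l_k+l_{k+3})/(2b^2)}}{b^{1/3}\,\Pi^{1/12}}\big(1+O(b^2)\big).$$
\end{corollary}

\subsection{Asymptotics beyond the admissible range}

Let $\cA_0$ be the set of $\bc$ given by the dihedral angles of a Euclidean or spherical tetrahedron. On $\cA_0$ let $E_0=0$, let $\Theta$ be the spherical volume (zero in the Euclidean case), and let $\zeta=-(\frac32\Theta)^{2/3}$. Put
$$s(x)=S_b\Big(\frac x{\pi b}+\frac b2\Big),\qquad\tau_i=\frac{\pi-\sigma_i}2,\qquad\gamma_i=s(\tau_i)\,e^{\Lambda(\tau_i)/h},$$
where $\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$ is the Lobachevsky function.

\begin{theorem}\label{main2}
Let $\bc\in\cH\cup\cA_0$, and let $J$ be the set of its finite and ideal vertices. The analytic continuation of $F/\prod_{i\in J}\sqrt{\gamma_i}$ is single-valued and finite near $\bc$. Uniformly near $\bc$, it has an expansion of the form \eqref{H} if $\bc\in\cH$, and of the form \eqref{A} with $k=0$ if $\bc\in\cA_0$.
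\end{theorem}

The uniformity includes the passage of a vertex from hyperideal through ideal to finite. At a fixed point the theorem gives the following.

\begin{corollary}\label{tet}
Let $\theta_1,\dots,\theta_6$ be the dihedral angles of a tetrahedron $\Delta$ with $\nu$ ideal vertices, truncated at its hyperideal vertices. Put
$$\widehat F=2^{\nu/4}\,F\prod_{i\ \mathrm{finite}}\Big(2\cos\frac{\sigma_i-\pi}{2b^2}\Big)^{\frac12}.$$
Then, as $b\to0$,
$$\widehat F=\begin{cases}\dfrac{e^{-\Vol(\Delta)/\pi b^2}}{2\sqrt[4]{-\det G}}\big(1+O(b^2)\big)&\text{if $\Delta$ is hyperbolic},\\[3mm]
\dfrac{(\pi/18)^{1/3}}{\Gamma(2/3)\,b^{1/3}\,\Pi^{1/12}}\big(1+O(b^2)\big)&\text{if $\Delta$ is Euclidean},\\[3mm]
\dfrac{\cos\big(\frac{\Vol(\Delta)}{\pi b^2}-\frac\pi4\big)+O(b^2)}{\sqrt[4]{\det G}}&\text{if $\Delta$ is spherical}.\end{cases}$$
\end{corollary}

In particular, the hyperideal formula of \cite{L2} needs a correction factor at each ideal or finite vertex.

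\begin{remark}
We do not treat non-real weights, which include the anti-de Sitter dihedral angles of \cite{L2}. Nor do we treat real weights outside $\cR\cup\cH\cup\cA_0$.
\end{remark}

\subsection{Outline of the proof}

We estimate the integral \eqref{def} only near six lengths. There we use contours modeled on those of \cite{L1,L2}, together with the method of Chester, Friedman and Ursell \cite{CFU}. We then increase the angles one at a time, and transport the expansion by a three-term difference equation. Section \ref{geo} supplies paths along which this transport is stable.

The use of a recursion with Airy turning points goes back to Schulten and Gordon \cite{SG}, and was adapted to quantum groups by Taylor and Woodward \cite{TW}. See \cite{GBV,FK} for rigorous turning point theory of difference equations. The difference equation itself is known \cite{TV,Ro}, and we prove the form that we need.

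\section{Tetrahedra and Gram matrices}\label{geo}

\subsection{Gram matrix and a classification}

In this section $\{i,j,m,n\}=\{1,2,3,4\}$. The $(m,n)$ entry of $G$ is $-c_{ij}$, and
\begin{align}
G_{ii}&=1-c_{ij}^2-c_{im}^2-c_{in}^2-2c_{ij}c_{im}c_{in}=-4\prod_{\pm,\pm}\cos\frac{\theta_{ij}\pm\theta_{im}\pm\theta_{in}}2,\label{Gii}\\
G_{ij}&=(1-c_{ij}^2)c_{mn}+c_{im}c_{jm}+c_{in}c_{jn}+c_{ij}(c_{im}c_{jn}+c_{in}c_{jm}).\label{Gij}
\end{align}
Jacobi's identities give
\begin{equation}\label{Jac}
G_{ij}^2-G_{ii}G_{jj}=(1-c_{ij}^2)D,\qquad\frac{\partial D}{\partial c_{ij}}=2G_{mn}.
\end{equation}
At a hyperideal vertex $i$ we have $G_{ii}<0$, and any two of $c_{ij},c_{im},c_{in}$ have positive sum. If $c_{ij}=1$, then
\begin{equation}\label{one}
G_{ii}=-(c_{im}+c_{in})^2,\qquad G_{ij}=(c_{im}+c_{in})(c_{jm}+c_{jn}),
\end{equation}
so $\check c_{ij}=1$ if the point lies in $\cR$. Increasing a coordinate never leaves $\cR$.

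We use the theorem of Bao and Bonahon \cite{BB}: six positive angles with all $\sigma_i<\pi$ are the dihedral angles of a unique hyperideal tetrahedron, and all hyperideal tetrahedra arise this way. In particular, such angles have $D>0$, and the space of these tetrahedra is connected.

\begin{proposition}\label{class}
\begin{enumerate}[(1)]
\item On $\cR$, the inequality $c_{ij}\leqslant1$ implies $\check c_{ij}>-1$. Hence $\cR\cap\{D>0\}\subset\cH$.
\item $\cR\cap\{D\leqslant0\}=\cA_1\sqcup\cA_2\sqcup\cA_3$. On $\cA_k$, the edges $k$ and $k+3$ have $c>1$ and $\check c\leqslant-1$, and the other four have $\check c>-1$.
\item The set $\partial\cA_k=\cA_k\cap\{D=0\}$ is a connected hypersurface that contains points with six lengths. On it, $\partial D/\partial c_e>0$ for $e\neq k,k+3$. The set $\cA_k$ is the union of the half-lines of increasing $c_k$ that start on $\partial\cA_k$.
\end{enumerate}
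\end{proposition}

\begin{proof}
At a point of $\cR$ with $D=0$ we have $\adj G=-xx^T$, where $Gx=0$ and all $x_i\neq0$. Thus $\check c_{ij}=-\operatorname{sgn}(x_ix_j)$. Adding rows $m$ and $n$ of $Gx=0$ gives
\begin{equation}\label{ker}
(1-c_{ij})(x_m+x_n)=(c_{jm}+c_{jn})x_i+(c_{im}+c_{in})x_j.
\end{equation}
If all $x_i$ had the same sign, \eqref{ker} would give $c_k<1$ for all $k$, and then $D>0$ by \cite{BB}. So if $\check c_{ij}=\check c_{mn}=-1$, the sign of $x_i,x_j$ is opposite to that of $x_m,x_n$, and \eqref{ker} gives $c_{ij},c_{mn}>1$.

(1) Suppose that $c_{ij}\leqslant1$ and $\check c_{ij}\leqslant-1$. Increase $c_{ij}$ to $1$, where $\check c_{ij}=1$, and consider the last point at which $\check c_{ij}=-1$. There $c_{ij}<1$. By \eqref{Jac}, $D=0$ at this point and $D<0$ just after it. Hence $G_{mn}\leqslant0$, that is, $\check c_{mn}=-1$. This contradicts the previous paragraph. If $D>0$ and $c_{ij}\leqslant1$, then \eqref{Jac} gives $|\check c_{ij}|\geqslant1$, so $G_{ij}>0$.

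(2) Suppose $D=0$ and the sign of some $x_m$ is opposite to the other three. Row $m$ of $Gx=0$ shows that $c_{ij}<0$ for some edge $ij$ not containing $m$. Since $\check c_{ij}=-1$, this contradicts (1). So at each point with $D=0$, one pair of opposite edges has $\check c=-1$, and the other edges have $\check c=1$.

By (1) and \eqref{Jac}, the set $\{\check c_{ij}\leqslant-1\}$ lies in $\{c_{ij}>1,\ D\leqslant0\}$, and it is open and closed in $\cR\cap\{D\leqslant0\}$. The set $\cR$ is path connected and $D(1,\dots,1)=16$. Hence each component of $\cR\cap\{D\leqslant0\}$ contains a point with $D=0$, and (2) follows.

(3) Fix the five coordinates other than $c_k$, so that $c_{k+3}>1$ and $c_k=1$ gives a point of $\cR$. These choices form a connected set. By \eqref{Gij}, $\check c_{k+3}$ is a strictly decreasing affine function of $c_k$, and by (2) it exceeds $-1$ at $c_k=1$. So $\cA_k$ meets this line in a half-line, with $D=0$ only at the endpoint, and $\partial\cA_k$ is a graph. The sign of $\partial D/\partial c_e$ comes from \eqref{Jac}.
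\end{proof}

\subsection{Removing the finite vertices}

\begin{proposition}\label{path}
Every point of $\cH$ can be joined to $\cR\cap\cH$ by finitely many segments in $\cH$, along each of which one angle decreases and stays positive.
\end{proposition}

\begin{proof}
We use induction on the number of non-hyperideal vertices. If some vertex is ideal, slightly decreasing one of its angles lowers this number. So we assume that no vertex is ideal, and show that a finite vertex can be made ideal.

\smallskip\noindent\emph{Case 1: two vertices $i,j$ are finite.} Increase $c_{ij}$ up to the first point $\bc^*$ at which $G_{ii}G_{jj}=0$ or one of the inequalities defining $\cH$ fails. By \eqref{one}, this happens with $c_{ij}\leqslant1$. At $\bc^*$ we have $G_{ii},G_{jj}\geqslant0$.

We first show that $D(\bc^*)>0$. If $c_{mn}\leqslant1$, then $D$ increases along the segment by \eqref{Jac}. If $c_{mn}>1$, then $m$ and $n$ are hyperideal. Suppose that $D(\bc^*)=0$. Then $\adj G=-xx^T$ with $x\neq0$ and $x_i=x_j=0$. The equation $Gx=0$ forces $c_{ij}=1$ and $c_{im}+c_{in}=c_{jm}+c_{jn}=0$. This contradicts $c_{im}+c_{jm}>0$ and $c_{in}+c_{jn}>0$.

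Also $c_{ij}<1$ at $\bc^*$. Otherwise \eqref{one} would give $c_{im}+c_{in}=c_{jm}+c_{jn}=0$, and so $D=0$.

Next we check the cofactors. If $c_{mn}\leqslant1$, then $G_{mn}$ does not decrease, by \eqref{Gij}. By \eqref{Jac}, $G_{ij}$ cannot vanish, and $G_{im}$ can vanish only if $G_{mm}<0$. Suppose $G_{mm}<0$, and put $X=G^{-1}=-\adj G/D$. Before $\bc^*$ we have $X_{mm}>0$ and $X_{in}<0$, so
$$\frac{\partial X_{im}}{\partial c_{ij}}=X_{mn}X_{im}+X_{mm}X_{in}\leqslant X_{mn}X_{im}.$$
By Gronwall's inequality, $X_{im}$ is still negative at $\bc^*$. The same argument applies to the edges $in$, $jm$ and $jn$.

Therefore $G_{ii}G_{jj}=0$ at $\bc^*$. If, say, $G_{ii}=0$, the corresponding $3\times3$ block is positive semi-definite and has the positive kernel vector $(G_{ij},G_{im},G_{in})$. So the vertex $i$ is ideal, and $\bc^*\in\cH$.

\smallskip\noindent\emph{Case 2: the vertex $1$ is the only finite vertex.} Decrease $\theta_1,\theta_2,\theta_3$ at unit speed until $\sigma_1=\pi$. The inequalities $\theta_1+\theta_2-\theta_3<\pi$, etc., persist. So the vertex stays finite until it becomes ideal, and its angles stay positive.

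Let $B$ be the lower right $3\times3$ block of $G$. Put $v=(c_4,c_5,c_6)^T$, $x=B^{-1}v$ and $s_p=\sin\theta_p$. Then
$$(G_{12},G_{13},G_{14})^T=(\adj B)v,\qquad D=v^T(\adj B)v-\det B=(v\cdot x-1)\det B.$$
For $\{p,q,r\}=\{1,2,3\}$ we have $\dot B=-N$ with $N_{pp}=0$ and $N_{pq}=s_r$, and so $\dot x=B^{-1}Nx$. Since $B^{-1}$ is positive definite with diagonal entries $s_p^2/\det B$,
$$(B^{-1}N)_{pq}=(B^{-1})_{pp}\,s_r+(B^{-1})_{pr}\,s_p>0.$$
Hence $x$ stays positive. The number $v\cdot x$ has derivative $x^TNx>0$, so $D$ stays positive.

At the endpoint, $\adj B=\mathbf s\mathbf s^T$ with $\mathbf s=(s_1,s_2,s_3)^T$, and
$$2\,\mathbf s\cdot v=\sum_{p<q}(s_p+s_q-s_r)(v_p+v_q)>0.$$
So $D$ and the $G_{1j}$ are positive there as well. The other cofactors in the definition of $\cH$ cannot vanish, by \eqref{Jac}. Thus the path lies in the open set $\cH$, and we may replace it by a monotone staircase.
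\end{proof}

\subsection{Volume, co-volume and Schl\"afli formula}

Let $\phi(t)=\operatorname{arccosh}t/\sqrt{t^2-1}$. This function is analytic on $(-1,\infty)$, equals $\arccos t/\sqrt{1-t^2}$ for $t<1$, and has $\phi(1)=1$. By \eqref{Jac}, when $G_{ii}G_{jj}>0$ the coefficient of $dc_{ij}$ in $\Sigma$ is
\begin{equation}\label{Sc}
\tfrac12\,\phi(\check c_{ij})\sqrt{D/(G_{ii}G_{jj})},
\end{equation}
for angles and lengths alike. So $\Sigma$ is analytic across $c_{ij}=1$.

For six lengths, $\arccos\check c_{ij}$ is a dihedral angle, and $\Sigma=d\Cov$ by the Schl\"afli formula. Moreover $\Cov-E_k\to0$ at $\partial\cA_k$, because the volume tends to $0$ and the dihedral angles tend to $0$ or $\pi$ \cite{LY}.

\begin{proposition}\label{zeta}
For $k=0,1,2,3$, the function $\zeta$ extends analytically to a neighborhood of $\cA_k$. There $\zeta/D$ is analytic and positive, and it equals $(16\Pi)^{-1/3}$ where $D=0$. Where $D>0$,
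$$\Sigma=d\big(E_k+\tfrac23\zeta^{3/2}\big).$$
For an angle $\theta_{ij}$ and $D<0$, we have $\partial\Theta/\partial\theta_{ij}=\frac12\arccos\check c_{ij}$.
\end{proposition}

\begin{proof}
Put $\varepsilon_e=-1$ if $k\geqslant1$ and $e\in\{k,k+3\}$, and $\varepsilon_e=1$ otherwise. The form
$$\omega=\frac12\sum\frac{\varepsilon_{ij}\,\phi(\varepsilon_{ij}\check c_{ij})}{\sqrt{G_{ii}G_{jj}}}\,dc_{ij}$$
is analytic near $\cA_k$. By \eqref{Sc} and $\arccos t=\pi-\arccos(-t)$, we have $\Sigma=dE_k+\sqrt D\,\omega$ where $D>0$.

The form $\sqrt{|D|}\,\omega$ is closed exactly when $dD\wedge\omega+2D\,d\omega=0$. For $k\geqslant1$, this analytic identity holds where $\Sigma=d\Cov$. For $k=0$, it holds on spherical tetrahedra, where the Schl\"afli formula reads $d\Vol=-\sqrt{-D}\,\omega$. Since $\cA_k$ is connected, the identity holds near all of $\cA_k$.

Where $D=0$ we have $\check c_{ij}=\check c_{mn}=\varepsilon_{ij}$, so \eqref{Jac} gives $\omega=dD/(4\sqrt\Pi)\neq0$. Use $D$ as a coordinate and integrate from $D=0$. We obtain an analytic function $\psi$, equal to $1/(6\sqrt\Pi)$ on $\{D=0\}$, such that $|D|^{3/2}\psi$ is a primitive of $\operatorname{sgn}(D)\sqrt{|D|}\,\omega$ on each side.

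On the side $D<0$ this primitive is $\Theta$. For $k\geqslant1$ this follows from \eqref{Theta}. For $k=0$ it holds because the volume tends to $0$ at Euclidean tetrahedra. Hence $\zeta=D(\frac32\psi)^{2/3}$ near $\{D=0\}$. Finally, $\Theta$ is analytic and positive in the interior of $\cA_k$, and $d\Theta=-\sqrt{-D}\,\omega$ there by analytic continuation.
\end{proof}

\section{Asymptotics of $b$-$6j$ symbols}

\subsection{Basic properties}

The functional equations of $S_b$ read
\begin{equation}\label{fe}
s\big(x+\tfrac h2\big)=2\sin x\cdot s\big(x-\tfrac h2\big),\qquad s(x+\pi)=2\cos\frac{\pi x}h\cdot s(x),\qquad s(x)s(\pi-x)=1.
\end{equation}
The poles of $s$ lie in $(-\infty,-\frac h2]$. Inside contour integrals, $\Lambda$ denotes the holomorphic extension of $\Lambda|_{(0,\pi)}$ to the plane cut along $\mathbb R\setminus(0,\pi)$. The next lemma is standard.

\begin{lemma}\label{s}
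On any set where $\re x$ is bounded and $x$ stays a fixed distance from the cuts,
$$\log s(x)\sim-\frac{\Lambda(x)}h+\sum_{n\geqslant1}h^{2n-1}\Lambda_n(x)$$
uniformly, with bounded holomorphic functions $\Lambda_n$.
\end{lemma}

\begin{proof}
By conjugation we may assume $\im x\geqslant0$. Rescale the defining integral and use parity. Then $\log s(x)$ is the integral of
$$\frac{e^{(\pi-2x)t}}{4t\sinh(\pi t)\sinh(ht)}$$
along $\mathbb R-\frac\ii2$, plus a multiple of its residue at $0$. The residue is a quadratic polynomial in $x$ divided by $h$, plus a constant multiple of $h$. When $\im x$ is bounded away from $0$, bend the two ends of the contour down into steep rays. In either case the integrand decays exponentially, uniformly in $x$, and we may expand $1/\sinh(ht)$ with remainder. The leading term is identified by \eqref{fe} and $s(\frac\pi2)=1$.
\end{proof}

From \eqref{fe} and Lemma \ref{s} we get
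\begin{equation}\label{gamma}
\gamma_i=\begin{cases}1+O(h)&\text{at a hyperideal vertex with three angles},\\2^{-1/2}&\text{at an ideal vertex},\\\big(1+O(h)\big)\big/\big(2\cos\frac{\sigma_i-\pi}{2b^2}\big)&\text{at a finite vertex}.\end{cases}
\end{equation}

Let $\rho_1,\rho_2,\rho_3$ be the sums of the $\theta_k$ over the edges that occur in $q_1,q_2,q_3$. Put $\rho_4=0$ and $\eta_j=\pi-\rho_j/2$. Then $\sum\eta_j-\sum\tau_i=2\pi$. The substitution $\pi bu=\xi+\pi+\frac74h$ gives
\begin{equation}\label{int}
F=\frac{\prod_{i,j}s(\eta_j-\tau_i)^{-1/2}}{\ii\sqrt{\pi h}}\int f(\xi)\,d\xi,\qquad f(\xi)=\prod_is\big(\xi-\tau_i-\tfrac h4\big)\prod_js\big(\eta_j-\xi-\tfrac h4\big).
\end{equation}

For a set $J$ of vertices, put
$$Y=F\prod_{i\in J}s(\tau_i)^{-1/2}.$$
Since $s(\eta_4-\tau_i)=1/s(\tau_i)$, this deletes from \eqref{int} the prefactors with $j=4$ and $i\in J$. Each $\eta_j-\tau_i$ with $j\leqslant3$ has the form $\frac12(\pi-\theta_p-\theta_q+\theta_r)$, where $p,q,r$ are the edges at some vertex. Therefore $Y$ is holomorphic on the convex tube defined by
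$$|\re(\theta_p+\theta_q-\theta_r)|<\pi\ \text{ at all vertices},\qquad\re\sigma_i>-\pi\ \text{ for all }i,\qquad\re\sigma_i<\pi\ \text{ for }i\notin J.$$
By analytic continuation, $Y$ is even in every $\theta_k$ whose edge does not meet $J$.

Near a given point $\bc$, we take $J$ to be its set of finite and ideal vertices. Then $Y$ is an analytic function of $\bc$, and
$$F\Big/\prod_{i\in J}\sqrt{\gamma_i}=Y\,e^{-\sum_{i\in J}\Lambda(\tau_i)/2h}.$$
This proves the first assertion of Theorem \ref{main2}.

\begin{definition}
A point of $\cH$ is \emph{regular} if $F/\prod_{i\in J}\sqrt{\gamma_i}$ has an expansion \eqref{H} near it, with $V$ some local continuous primitive of $\Sigma$. A point of $\cA_k$ is \emph{regular} if this function has an expansion \eqref{A} near it, with $E_k$ replaced by $E_k$ plus a constant.
\end{definition}

Three elementary facts will be used repeatedly.

First, the asymptotic series of $\Ai$ turn \eqref{A} into \eqref{H} where $\zeta>0$. Where $\zeta<0$, they turn it into a sum of two series with exponentials $e^{(-E_k\pm\ii\Theta)/h}$, and this conversion is invertible. In both cases the coefficients are determined by $F$.

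Second, adding to $J$ a hyperideal vertex with three positive angles does not affect regularity, by Lemma \ref{s}. With the first fact, this shows that the regular points form an open set.

Third, for bounded real $\zeta$, the norm $\|\mathbf a(\zeta)\|$ is within a factor $O(h^{-1/6})$ of $\exp(-\frac2{3h}\max(\zeta,0)^{3/2})$. Since the expansions run to all orders, the loss of a fixed power of $h$ in an error estimate is harmless.

\subsection{Asymptotics in the edge lengths}

\begin{proposition}\label{base}
Every point of $[1,\infty)^6$ is regular. For six lengths, the expansions hold with $V=\Cov$ and with no constant added to $E_k$.
\end{proposition}

\begin{proof}
By Lemma \ref{s}, the product of $f$ with the $s$-factors in front of the integral \eqref{int} equals $e^{\Phi/h}g$, where
$$\Phi(\xi)=\frac12\sum_{i,j}\Lambda(\eta_j-\tau_i)-\sum_i\Lambda(\xi-\tau_i)-\sum_j\Lambda(\eta_j-\xi).$$
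Away from the cuts, $g$ is bounded and has an expansion in powers of $h$ with leading term $(PR)^{-1/4}$, where
$$P=\prod_i2\sin(\xi-\tau_i),\qquad R=\prod_j2\sin(\eta_j-\xi).$$
Here $\Phi'=\log(P/R)$, and $\Phi'\to\pm2\pi\ii$ as $\im\xi\to\pm\infty$. So $\re\Phi$ decreases linearly at both ends of the contour.

Put $z=e^{-2\ii\xi}$. Since $\sum\eta_j-\sum\tau_i=2\pi$, the function $z(P-R)$ is a quadratic polynomial in $z$. Its discriminant is $16\det G$ (see \cite{U} and \cite[Section 3.3]{L2}). Hence $(P-R)'^{\,2}=64D$ at each critical point of $\Phi$. For six lengths, the quadratic polynomial has real coefficients.

\smallskip\noindent\emph{Step 1: critical points.} For six lengths, $\re\tau_i=\frac\pi2$ and $\re\eta_j=\pi$. On the strip $\frac\pi2<\re\xi<\pi$,
$$\re\Phi''=\sum_i\re\cot(\xi-\tau_i)+\sum_j\re\cot(\eta_j-\xi)>0.$$
So $\re\Phi$, which is continuous on the closed strip, has a unique maximum point $\xi(x)$ on each line $\re\xi=x$ inside the strip. The number $\Phi'(\xi(x))$ is real. If it vanishes for some $x$, we are in case
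\begin{enumerate}[(a)]
\item There is a simple critical point $\xi_0$ in the open strip, and it maximizes $\re\Phi$ on its vertical line.
\end{enumerate}

Otherwise $\Phi'(\xi(x))$ has constant sign. We assume it is negative; the other case is symmetric, with the $\tau_i$ and $\eta_j$ exchanged. On the line $\re\xi=\pi$,
$$\im\Phi'=\frac\pi2\sum_j\operatorname{sgn}\im(\xi-\eta_j).$$
So on this line $\re\Phi$ is piecewise linear, and it is maximal exactly on the segment $I$ between the two middle points $\eta_j$. As $x\to\pi$, the points $\xi(x)$ accumulate in $I$. They do not accumulate at any $\eta_j$, because $\re\Phi'\to+\infty$ there. Thus $I$ has non-empty interior, on which $\Phi'$ is real, is somewhere non-positive, and tends to $+\infty$ at both ends. As $z(P-R)$ is quadratic, there are two possibilities:
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item $\Phi'$ has exactly two zeros in $I$, both simple.
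\item $\Phi'$ has a single zero $\xi_0$ in $I$, and $\Phi'=-\kappa(\xi-\xi_0)^2+\cdots$ with $\kappa>0$.
\end{enumerate}
The roots $z$ are non-real in case (a), real and distinct in case (b), and equal in case (c). So these cases are $D>0$, $D<0$ and $D=0$ respectively.

\smallskip\noindent\emph{Step 2: contours.} In case (a) take the vertical line through $\xi_0$. In cases (b) and (c) take the contour $y\mapsto\pi+\ii y-\epsilon\chi(y)$. Here $\chi$ is continuous, piecewise smooth, and constant for large $|y|$. Near the part of $I$ where $\Phi'\leqslant0$, it equals $\Phi'(\pi+\ii y)$ in case (b) and $|y-\im\xi_0|$ in case (c). Elsewhere it is positive. No pole is crossed in passing to this contour.

For small $\epsilon$, the function $\re\Phi$ is maximal on the contour only at the critical points. Indeed, along $I$ the displacement lowers $\re\Phi$. Near the zeros of $\Phi'$ it does so by $\epsilon\chi^2(1+o(1))$ in case (b), and by $\epsilon\kappa\chi^3(1+o(1))$ in case (c). Near the ends of $I$ we have $\re\Phi'>0$. Away from $I$, the value of $\re\Phi$ on the line is already below its maximum by a definite amount.

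Outside small discs about the critical points, these strict inequalities survive small complex perturbations of $\theta$. So the following expansions hold uniformly in a complex neighborhood of the given $\theta$, with holomorphic coefficients.

In cases (a) and (b), Laplace's method gives one, respectively two, series of the form $e^{\Phi(\xi_0)/h}\sum g_nh^n$, where $\xi_0$ is a critical point. Their leading coefficients satisfy
\begin{equation}\label{g0}
g_0^4=\frac4{P^2\Phi''^{\,2}}=\frac4{(P-R)'^{\,2}}=\frac1{16D}.
\end{equation}

In case (c) we apply \cite{CFU}. There is a local coordinate $v$, holomorphic in $(\xi,\theta)$ and with $dv/d\xi>0$ at the base point, in which
$$\Phi=-\tilde E+\tilde\zeta v-\tfrac13v^3.$$
The contour joins the valleys $\arg v=\mp\frac{2\pi}3$. Hence
$$F\sim e^{-\tilde E/h}\sum_{n\geqslant0}h^n\,\mathbf p_n\,\mathbf a(\tilde\zeta)$$
with holomorphic row vectors $\mathbf p_n$. Both $\tilde\zeta$ and $D$ are non-vanishing multiples of the squared difference of the two critical points. So $\tilde\zeta/D$ is holomorphic and non-zero.

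\smallskip\noindent\emph{Step 3: identification.} The symbol $F$ is real, since $\overline{F(\theta)}=F(\bar\theta)$ and $F$ is even. So $\Phi(\xi_0)$ is real in case (a), and it equals $-\Cov$ by Theorem \ref{known}(1). At $l=0$ we have $\xi_0=\frac{3\pi}4$ and $g_0>0$. By \eqref{g0} and connectedness, $g_0=\frac12D^{-1/4}$ throughout case (a).

In case (c), consider nearby lengths with $D>0$. The two critical points are then symmetric about the boundary line, and the one in the strip is $v=-\tilde\zeta^{1/2}$ with $\arg\tilde\zeta$ small. Therefore
$$\tilde E+\tfrac23\tilde\zeta^{3/2}=\Cov=E_k+\tfrac23\zeta^{3/2}.$$
Comparing the even and odd parts in $\sqrt D$ gives $\tilde E=E_k$ and $\tilde\zeta=\zeta$. Write $\mathbf p_0=(\mathsf A,\mathsf B)$. Comparing leading coefficients with case (a) gives
\begin{equation}\label{par}
\mathsf A-\sqrt\zeta\,\mathsf B=\sqrt\pi\,(\zeta/D)^{1/4}.
\end{equation}
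The right side is analytic across $D=0$. So $\mathsf B=0$ and $\mathsf A=\sqrt\pi(\zeta/D)^{1/4}$.

In case (b), decrease $l_k$ until $\partial\cA_k$ is reached. The exponents and coefficients of the two series are analytic along the way. Near $\partial\cA_k$ they agree with those coming from \eqref{A}. So their exponents and leading coefficients are the ones prescribed by \eqref{A} all along the segment.

Finally, all coefficients are even in any $\theta_k$ that vanishes at the base point, because $F$ is. They are therefore analytic in $\bc$, and the expansions hold on a full neighborhood in $\mathbb R^6$.
\end{proof}

\subsection{A difference equation}

For a vertex $i\notin J$ put $r_i^\pm=\sqrt{-G_{ii}}$. For $i\in J$ put
$$r_i^+=\sqrt{-G_{ii}/(2\sin\tau_i)},\qquad r_i^-=2\sin\tau_i\cdot r_i^+.$$
By \eqref{Gii}, these functions are analytic, even at an ideal vertex. They satisfy $r_i^+>0$ and $r_i^+r_i^-=-G_{ii}$.

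\begin{proposition}\label{rec}
Regard $Y$ as a function of $\theta=\theta_{ij}\in(0,\pi)$. For small $h$,
\begin{equation}\label{eq:rec}
\frac{r_i^+r_j^+}{\sin\theta}\bigg|_{\theta+h}Y(\theta+2h)+\frac{r_i^-r_j^-}{\sin\theta}\bigg|_{\theta-h}Y(\theta-2h)=\beta\,Y(\theta),
\end{equation}
where $\beta$ is analytic in $(\bc,h)$ and $\beta|_{h=0}=2G_{ij}/\sin\theta$.
\end{proposition}

\begin{proof}
By symmetry, take $\theta=\theta_1$. Put $x=\xi+\frac h4$ and $\eta_j'=\eta_j-\frac h2$, and let
\begin{align*}
P_1&=\sin(x-\tau_1)\sin(x-\tau_2),&R_1&=\sin(\eta_1'-x)\sin(\eta_2'-x),\\
P_2&=\sin(x-\tau_3)\sin(x-\tau_4),&R_2&=\sin(\eta_3'-x)\sin(\eta_4'-x).
\end{align*}
Let $f_\pm$ be the integrand $f$ with $\theta$ replaced by $\theta\pm2h$. By \eqref{fe},
$$\frac{f_+}f=\frac{P_1}{R_1}(x),\qquad\frac{f_-}f=\frac{R_1}{P_1}(x-h),\qquad\frac{f(\xi+h)}{f(\xi)}=\frac{P_1P_2}{R_1R_2}(x).$$
We will use the relations
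\begin{equation}\label{bal}
\eta_1'+\eta_2'-\tau_3-\tau_4=\pi-\theta-h,\qquad\eta_3'+\eta_4'-\tau_1-\tau_2=\pi+\theta-h.
\end{equation}
Define
\begin{multline*}
M(x)=\frac{P_1(x)P_2(\eta_1'+\eta_2'-x)}{\sin(\theta+h)}-\frac{R_1(x)R_2(\tau_1+\tau_2-x)}{\sin(\theta-h)}\\+\big(\cot(\theta+h)-\cot(\theta-h)\big)P_1(x)R_1(x).
\end{multline*}
By \eqref{bal}, $M/(P_1R_1)\to0$ as $\im x\to\pm\infty$. So $M$ is a linear combination of $1$ and $e^{\pm2\ii x}$. Put
$$K_+=\frac{P_2(\eta_1')P_2(\eta_2')}{\sin(\theta+h)},\qquad K_-=\frac{R_2(\tau_1)R_2(\tau_2)}{\sin(\theta-h)},$$
and
$$Z=\frac{K_+P_1-MP_2}{R_1}(x)+\frac{K_-R_1+MR_2}{P_1}(x-h).$$
Each numerator vanishes at the zeros of its denominator. So $Z$ is a trigonometric polynomial in $x$, first for generic parameters and then by continuity. Its terms in $e^{\pm2\ii x}$ cancel, by \eqref{bal}. Hence $Z$ does not depend on $x$, and $Z\sin(\theta+h)\sin(\theta-h)$ is entire in the parameters and in $h$.

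With $k(\xi)=f(\xi)\,(MR_2/P_1)(x-h)$, the definition of $Z$ says that
$$K_+f_++K_-f_--Zf=k(\xi+h)-k(\xi).$$
For small $h$, the function $k$ is holomorphic and decays exponentially in a strip of width $2h$ about the contour. So the right side integrates to $0$.

Now let
$$\mathsf p=\prod_{i\leqslant2<j}\sin(\eta_j-\tau_i),\qquad\mathsf q=\prod_{j\leqslant2<i}\sin(\eta_j-\tau_i),$$
viewed as functions of $\theta$. Then $16\,\mathsf{pq}=G_{11}G_{22}$ by \eqref{Gii}, and
$$K_+=\frac{\mathsf q(\theta+h)}{\sin(\theta+h)},\qquad K_-=\frac{\mathsf p(\theta-h)}{\sin(\theta-h)}.$$
Replacing $\theta$ by $\theta+2h$ multiplies the prefactor in \eqref{int} by $\sqrt{\mathsf q/\mathsf p}$, evaluated at $\theta+h$. This proves \eqref{eq:rec} for $J=\emptyset$, with $\beta=4Z$. The general case follows from \eqref{fe} and analytic continuation.

The equation shows that $\beta$ is even in the other five parameters, so it is analytic in $\bc$. To find $\beta|_{h=0}$, insert the expansion \eqref{H} near $\bc=(1,\dots,1)$, where it holds by Proposition \ref{base}. Since $\partial V/\partial\theta=-\ell_{12}/2$, we get
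$$\beta|_{h=0}=\frac{2\sqrt{G_{11}G_{22}}\cosh\ell_{12}}{\sin\theta}=\frac{2G_{12}}{\sin\theta}$$
on an open set, and hence everywhere.
\end{proof}

By \eqref{Jac}, the characteristic roots of \eqref{eq:rec} at $h=0$ are
\begin{equation}\label{roots}
\lambda_\pm=\frac{G_{ij}\pm\sqrt D\,\sin\theta}{r_i^+r_j^+}.
\end{equation}

\subsection{Asymptotics in the dihedral angles}

\begin{proposition}\label{prop}
Let $\bc\in\cH\cup\cA_0\cup\dots\cup\cA_3$, and let $\theta_{ij}\in(0,\pi)$ be one of its angles. Suppose that all points obtained from $\bc$ by a sufficiently small decrease of $\theta_{ij}$ are regular. Then $\bc$ is regular. If $D(\bc)<0$, the same holds with an increase in place of a decrease.
\end{proposition}

\begin{proof}
Let $t=\theta_{ij}/2$, and let $\mu$ denote the other five coordinates. Write \eqref{eq:rec} as
\begin{equation}\label{rec2}
\alpha_+Y(t+h)+\alpha_-Y(t-h)=\beta Y(t).
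\end{equation}
The coefficients are analytic in $(t,\mu,h)$, and $\alpha_+>0$. Choose a small box $[t_0,t_1]\times U$ about $\bc$. After shrinking $U$, we may assume that $Y$ has its expansion near $\{t_0\}\times U$.

\smallskip\noindent\emph{Step 1: the expansion extends to a formal solution on the box.}

\emph{The case $D(\bc)>0$.} Near $t_0$ we have $Y\sim e^{-W/h}\sum g_nh^n$, where $W=V-\frac12\sum_{i\in J}\Lambda(\tau_i)$. The definitions give
$$e^{-\partial_tW}=\lambda_+>|\lambda_-|,$$
where the inequality uses $G_{ij}>0$. The same formula for the other edges meeting $J$ shows that $dW$ is analytic, even at ideal vertices. It is closed near $t_0$, so $W$ extends analytically to the box.

Inserting the series into \eqref{rec2} gives the transport equations
\begin{equation}\label{tr}
\alpha_+(\lambda_+-\lambda_-)\,\partial_tg_n+\varkappa\,g_n=\text{an expression in }g_0,\dots,g_{n-1},
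\end{equation}
with analytic coefficients. These are non-singular linear differential equations, so every $g_n$ extends analytically to the box. By the identity theorem, $g_0=\frac12D^{-1/4}$ throughout.

\emph{The case $D(\bc)<0$.} Let $E$ be $E_k-\frac12\sum_{i\in J}\Lambda(\tau_i)$, plus the constant in the definition of regularity. The roots \eqref{roots} are distinct complex conjugates. By Proposition \ref{zeta}, they equal $e^{-\partial_t(E\mp\ii\Theta)}$. The two series in the expansion of $Y$ satisfy their transport equations separately, and each extends as before.

\emph{The case $D(\bc)=0$.} Here $\partial_tD<0$. This follows from Proposition \ref{class}(3) on $\cA_1,\cA_2,\cA_3$, and from \eqref{Jac} on $\cA_0$. So $D>0$ near $t_0$, and by Proposition \ref{zeta} the exponent there is $W=E+\frac23\zeta^{3/2}$, with $E$ as above for a suitable constant.

At $h=0$ we have $e^{-\partial_tE}=\sqrt{\alpha_-/\alpha_+}$. So, after multiplying $Y$ by $e^{E/h}$ and rescaling the equation, we may assume that
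$$E=0,\qquad\alpha_\pm=1+O(h),\qquad\beta=2\cosh\big(\zeta'\sqrt\zeta\big)+O(h),$$
where $\zeta'=\partial_t\zeta\neq0$. The vector $\mathbf a$ satisfies
$$h\,\partial_\zeta\mathbf a=\mathsf K\mathbf a,\qquad\mathsf K=\begin{pmatrix}0&1\\\zeta&0\end{pmatrix}.$$
Hence $\mathbf a(\zeta(t\pm h))=U_\pm\,\mathbf a(\zeta(t))$, where $U_\pm$ is analytic in $(t,\mu,h)$ and equals $e^{\pm\zeta'\mathsf K}$ at $h=0$. At $\zeta=0$, the $(2,1)$ entry of $U_\pm$ is $\frac12h\zeta'^2+O(h^2)$. Since $\mathsf K^2=\zeta$, it follows that
$$\alpha_+U_++\alpha_-U_--\beta=hL+O(h^2),\qquad L_{21}\big|_{\zeta=0}=\zeta'^2.$$
Thus $\sum h^n\mathbf p_n\,\mathbf a$ is a formal solution provided that
$$\frac{2\sinh(\zeta'\sqrt\zeta)}{\sqrt\zeta}\,(\partial_t\mathbf p_n)\,\mathsf K+\mathbf p_nL=\text{an analytic expression in }\mathbf p_0,\dots,\mathbf p_{n-1}.$$
Write $\mathbf p_n=(\mathsf A,\mathsf B)$, and use $\zeta$ as the independent variable. The system takes the form
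$$\partial_\zeta\mathsf A=*\,\mathsf A+*\,\mathsf B+*,\qquad\zeta\,\partial_\zeta\mathsf B=*\,\mathsf A+\big(-\tfrac12+\zeta\,*\big)\mathsf B+*,$$
where each $*$ is analytic. This system is Fuchsian at $\zeta=0$, with exponents $0$ and $-\frac12$. So it has a power series solution with $\mathsf A|_{\zeta=0}$ prescribed. The series converges, depends analytically on $\mu$, and continues over the box. We choose $\mathsf A|_{\zeta=0}=1$ for $n=0$.

Where $\zeta>0$, this formal solution expands as $e^{-W/h}$ times a power series in $h$. Its leading coefficient is a non-zero solution of the homogeneous equation \eqref{tr}, so it vanishes nowhere. A solution of the equations \eqref{tr} is determined by its values at $t_0$. Hence, after multiplication by a power series in $h$ with coefficients depending only on $\mu$, our formal solution agrees with the expansion of $Y$ near $t_0$. Equation \eqref{par} then shows that its leading term is that of \eqref{A}.

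\smallskip\noindent\emph{Step 2: the formal solution is asymptotic to $Y$.} In the three cases, let $w$ be $W$, $E$ and $E+\frac23\max(\zeta,0)^{3/2}$ respectively. In each case
$$\varrho:=\max|\lambda_\pm|=e^{-\partial_tw}.$$
Given $N$, let $\mathsf e$ be the difference between $Y$ and a sufficiently long partial sum of the formal solution. The vector $\mathbf e(t)=(\mathsf e(t),\mathsf e(t-h))^T$ is $O(h^N)e^{-w/h}$ near $t_0$. On the box it satisfies
\begin{equation}\label{err}
\mathbf e(t+h)=T(t,h)\,\mathbf e(t)+O(h^N)e^{-w(t)/h},\qquad T=\begin{pmatrix}\beta/\alpha_+&-\alpha_-/\alpha_+\\1&0\end{pmatrix}.
\end{equation}
We claim that there is a constant $C$, independent of $N$, such that for small $h$
\begin{equation}\label{stab}
\big\|T(t+(n-1)h,h)\cdots T(t,h)\big\|\leqslant h^{-C}e^{(w(t)-w(t+nh))/h}
\end{equation}
uniformly in the box.

The matrix $X=\left(\begin{smallmatrix}\lambda_+&\lambda_-\\1&1\end{smallmatrix}\right)$ diagonalizes $T(t,0)$. By \eqref{roots}, both $X^{-1}$ and $\partial_tX$ are $O(|D|^{-1/2})$. On a given $t$-line, $D$ has at most one zero $t_*$, and this zero is simple. If $|t-t_*|\geqslant2h$, or if there is no zero, then
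$$\big\|X(t+h)^{-1}T(t,h)X(t)\big\|\leqslant\varrho(t)\big(1+C'h/|D|\big).$$
The sum of $h/|D|$ over these steps is $O(\log\frac1h)$. The remaining steps are bounded in number. Together with the changes of basis at the ends, they cost a fixed power of $h$. Finally, $\log\varrho$ has bounded variation, so the sum of $\log\varrho$ over all steps is $(w(t)-w(t+nh))/h+O(1)$. This proves \eqref{stab}.

Every point of the box is reached from near $t_0$ in $O(1/h)$ steps. By \eqref{err} and \eqref{stab}, $\mathsf e=O(h^{N-C-1})e^{-w/h}$ uniformly. As $N$ is arbitrary, $\bc$ is regular.

If $D(\bc)<0$, then $\alpha_-\neq0$ and $|\lambda_+|=|\lambda_-|$. So the same argument runs in the direction of decreasing $t$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
The regular points form an open set. So by Proposition \ref{prop}, regularity propagates along every segment in $\cH\cup\cA_0\cup\dots\cup\cA_3$ on which one angle increases. We apply this in four stages.

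A point $\bc\in\cR$ is reached from the point $(\max(c_k,1))_k$ by increasing its angles from $0$, one at a time, inside $\cR$. By Propositions \ref{class} and \ref{base}, it is regular. Next, every point of $\cH$ is regular by Proposition \ref{path}. At a Euclidean tetrahedron, all $G_{ij}$ are positive, so by \eqref{Jac} a small decrease of any angle leads into $\cH$. Hence Euclidean points are regular, and so are the spherical points near them. Finally, the spherical points are those with $G$ positive definite. They form a convex open set, so any two are joined by a staircase, and the last assertion of Proposition \ref{prop} shows that they are all regular.

It remains to identify the constants. The local primitives of $\Sigma$ on $\cH$ are determined by the asymptotics of $F$. So they glue to a continuous function $V$, which is the co-volume for six lengths. The set $\cH$ is connected: use Proposition \ref{path}, and then decrease the angles to $0$, which keeps $D>0$ by Proposition \ref{class}(3). Thus $V$ is unique.

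By Ushijima's criterion \cite{U}, six angles in $(0,\pi)$ are the dihedral angles of a hyperbolic tetrahedron with finite, ideal or hyperideal vertices exactly when $G$ has signature $(3,1)$ and $G_{ij}>0$ for $i\neq j$. These are the points of $\cH$ with six positive angles. For such a tetrahedron, $\ell_{ij}$ is the length of the edge $ij$. So the volume is a continuous primitive of $\Sigma$, by the Schl\"afli formula. This part of $\cH$ is connected by Proposition \ref{path}. As all angles tend to $0$, both $V$ and $\Vol$ tend to the volume of the regular ideal octahedron. Hence $V=\Vol$.

The constant added to $E_k$ is locally constant on the connected set $\cA_k$. For $k\geqslant1$ it vanishes by Proposition \ref{base}. For $k=0$ it vanishes because $V=\Vol$ tends to $0$ at Euclidean tetrahedra. The higher coefficients glue by uniqueness.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{flat} and \ref{tet}]
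Where $D=0$, put $\zeta=0$ in \eqref{A}, and use $\zeta/D=(16\Pi)^{-1/3}$ and $\Ai(0)=3^{-2/3}/\Gamma(2/3)$. Where $D<0$, the asymptotics of $\Ai$ on the negative axis turn the right side of \eqref{A} into
$$|D|^{-1/4}e^{-E_k/h}\Big(\cos\Big(\frac\Theta h-\frac\pi4\Big)+O(h)\Big).$$
Where $D>0$, use \eqref{H}. The vertex factors are given by \eqref{gamma}.
\end{proof}

\end{document}
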